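# A short proof of the Dykema–Krishnaswamy-Usha angle theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dykema and Krishnaswamy-Usha proved that an operator in a finite von Neumann algebra is similar to a normal operator plus a commuting s.o.t.-quasinilpotent operator if and only if the angles between its complementary Haagerup–Schultz subspaces are bounded away from zero. We give a short proof. Linearity of the trace and half-planes replace the theory of joint Brown measures, and no local spectral theory is used. We also show that the uniformity of the angles is automatic, and give a short proof that the circular operator is not spectral.

## 1. The theorem and what is new

Let $M\subseteq B(H)$ be a von Neumann algebra with a faithful normal tracial state $\tau$. Projections are self-adjoint and belong to $M$, and subsets of $\mathbb C$ are Borel. For $T\in M$, write $\mu_T$ for the Brown measure and $P_T(B)$ for the Haagerup–Schultz projections, recalled in Section 2. Put
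$$H_B=P_T(B)H,\qquad c_B=\|P_T(B)P_T(B^c)\|.$$
When $H_B$ and $H_{B^c}$ are non-zero, $c_B$ is the cosine of the angle between them. Thus $T$ has the *non-zero angle property* (NZA) if $c_B<1$ for all $B$, and the *uniformly non-zero angle property* (UNZA) if $\sup_B c_B<1$. An operator $Q$ is *s.o.t.-quasinilpotent* if $|Q^n|^{1/n}\to0$ strongly.

**Theorem 1** ([DK1, Theorem 4.7]). *For $T\in M$, the following are equivalent.*

- (a) *$T$ has the UNZA property.*
- (b) *$T=S+Q$ with commuting $S,Q\in M$, where $S$ is of scalar type and $Q$ is s.o.t.-quasinilpotent.*
- (c) *For some invertible $A\in M$, we have $ATA^{-1}=N+Q'$ with commuting $N,Q'\in M$, where $N$ is normal and $Q'$ is s.o.t.-quasinilpotent.*

### Previous work

The only earlier proof I know is that of [DK1]. The sequels [DK2, DK3] quote its results and apply them to DT-operators. That proof has four components:

1. It constructs a countably additive idempotent-valued measure from the angle hypothesis.
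2. It proves a version of the Mackey–Wermer similarity theorem, using an inequality of Wermer.
3. It identifies the Haagerup–Schultz projections of a spectral operator, using local spectral theory and [HS, Proposition 9.2].
4. In both directions, it uses Schultz's joint Brown measures and joint spectral projections, including their push-forward theorem [Sch]. This theory is itself built from unbounded idempotents affiliated with $M$.

### What is new

The main novelty is the proof of Lemma 2. For commuting $S$ and $T$, each of the conditions "$P_S=P_T$" and "$T-S$ is s.o.t.-quasinilpotent" is equivalent to one linear condition: $S$ and $T$ have the same trace on every common invariant subspace. This eliminates component 4.

We also apply the similarity before constructing any measure. The only measure to be built is then an ordinary projection-valued one, whose countable additivity follows by taking traces. This eliminates component 3 and most of component 1. For component 2 we use classical group averaging.

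Theorem 1 is proved in Section 3. Section 4, which is not needed for that proof, contains three complements:

- A direct proof that "spectral" is equivalent to "decomposable and UNZA" [DK1, Corollary 4.9].
- A proof that NZA implies UNZA. This answers [DK1, Question 4.5], which was still open in [DK3].
- A short proof that circular free Poisson operators fail NZA [DK1, Theorem 5.2]. It needs no triangular matrix model, and it covers all R-diagonal operators other than scalar multiples of Haar unitaries.

## 2. Background

A projection $p$ is *$X$-invariant* if $Xp=pXp$. For any projection $p\ne0$, let $\mu_X^p$ be $\tau(p)$ times the Brown measure of $pXp$ in $(pMp,\tau/\tau(p))$. Put $\mu_X^0=0$.

**Brown measure** [Br]. The compactly supported probability measure $\mu_X$ is determined by
$$\tau(\log|X-\lambda|)=\int\log|z-\lambda|\,d\mu_X(z)\qquad(\lambda\in\mathbb C).$$
It is invariant under similarity in $M$, and it is the usual spectral distribution when $X$ is normal. Its mean is $\tau(X)$. If $p$ is $X$-invariant, then $\mu_X=\mu_X^p+\mu_X^{1-p}$.

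**Haagerup–Schultz projections** [HS, Theorem 1.1 and Section 2]. There is a largest $X$-invariant projection $p=P_X(B)$ for which $\mu_X^p$ is concentrated on $B$. It has trace $\mu_X(B)$ and is invariant under every element of $M$ commuting with $X$. Also, $X$ is s.o.t.-quasinilpotent if and only if $\mu_X=\delta_0$. These results are stated in [HS] for II$_1$ factors; the introduction there explains the extension to our setting.

**Spectral operators** [Du]. An operator $X$ is *spectral* if there is a uniformly bounded, strongly countably additive map $E$ from Borel sets to operators commuting with $X$, such that
$$E(\mathbb C)=1,\qquad E(B\cap C)=E(B)E(C),\qquad \sigma(X|_{E(B)H})\subseteq\overline B.$$
It is of *scalar type* if moreover $X=\int z\,dE$. Each $E(B)$ commutes with every operator commuting with $X$, so $E(B)\in M$ when $X\in M$.

We also use two textbook facts. The first is Kaplansky's formula
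$$\tau(p\vee q)+\tau(p\wedge q)=\tau(p)+\tau(q).$$
The second is the Cramér–Wold theorem: finite measures on $\mathbb C$ that agree on all half-planes have the same Fourier transform, and hence are equal.

### Immediate consequences

By maximality, $P_X(B)$ increases with $B$. For normal $N$ we have $P_N(B)=1_B(N)$, since maximality gives $\ge$ and the traces agree. The next three facts are also known [Sch, CDSZ]; we include their proofs.

First, for every $X$-invariant projection $p$,
$$\mu_X^p(B)=\tau\big(p\wedge P_X(B)\big),\qquad \tau(Xp)=\int z\,d\mu_X^p(z).\tag{1}$$
Indeed, $\mu_X^q\le\mu_X^{q'}$ for invariant projections $q\le q'$, by Brown's decomposition in $q'Mq'$. So an invariant $q$ has $\mu_X^q$ concentrated on $B$ exactly when $q\le P_X(B)$. Hence $p\wedge P_X(B)$ is the Haagerup–Schultz projection of $Xp$ in $pMp$, which gives the first formula. The second is the formula for the mean in $pMp$.

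Second,
$$P_X(B)\vee P_X(C)=P_X(B\cup C)\qquad\text{if }B\cap C=\emptyset.\tag{2}$$
Monotonicity gives $\le$. By (1) with $p=P_X(C)$, the two projections on the left have zero meet. Kaplansky's formula then shows that both sides have the same trace.

Third, for invertible $A\in M$,
$$P_{AXA^{-1}}(B)H=A\,P_X(B)H.\tag{3}$$
The rule $qH=ApH$ is an order isomorphism from the $X$-invariant projections $p$ to the $AXA^{-1}$-invariant projections $q$. In the polar decomposition $Ap=vd$, we have $v^*v=p$ and $vv^*=q$, and $d$ is invertible in $pMp$. Since $v^*(AXA^{-1})v=d(Xp)d^{-1}$, we get $\mu^q_{AXA^{-1}}=\mu_X^p$. Maximality gives (3).

## 3. Proof of Theorem 1

**Lemma 2.** *Let $S,T\in M$ commute, and call a projection* common *if it is invariant under both. The following are equivalent.*

- (i) *$Q=T-S$ is s.o.t.-quasinilpotent.*
- (ii) *$\tau(Tp)=\tau(Sp)$ for every common projection $p$.*
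- (iii) *$P_T(B)=P_S(B)$ for every $B$.*

*Proof.* Let $p$ be common. By (1), condition (i) forces $\mu_Q^p$ to be concentrated at $0$, and condition (iii) forces $\mu_T^p=\mu_S^p$. In either case, integrating $z$ gives (ii).

Now assume (ii). The Haagerup–Schultz projections of $S$, $T$ and $Q$ are common, and so are their meets. The mean of a compactly supported probability measure concentrated on an open or closed half-plane $L$ lies in $L$. Hence, by (1), for an $X$-invariant projection $e$,
$$0\ne e\le P_X(L)\quad\Longrightarrow\quad \tau(Xe)/\tau(e)\in L.\tag{4}$$

If $0\notin L$, then (4) and (ii) force $P_Q(L)=0$. Four such half-planes cover $\mathbb C\setminus\{0\}$, so $\mu_Q=\delta_0$. This proves (i).

For every half-plane $L$, (4) and (ii) also force $P_T(L)\wedge P_S(L^c)=0$. So for common $p$, Kaplansky's formula and (1) give
$$\mu_T^p(L)+\mu_S^p(L^c)=\tau\big(p\wedge P_T(L)\big)+\tau\big(p\wedge P_S(L^c)\big)\le\tau(p).$$
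That is, $\mu_T^p(L)\le\mu_S^p(L)$. By symmetry equality holds, and so $\mu_T^p=\mu_S^p$ by Cramér–Wold. For $p=P_T(B)$, this says that $\mu_S^p$ is concentrated on $B$, so $P_T(B)\le P_S(B)$. Symmetry gives (iii). ∎

The next lemma is the averaging argument of Sz.-Nagy, Day and Dixmier. Its use for Boolean algebras of idempotents is classical; see [DS, Section XV.6].

**Lemma 3.** *Suppose $U_B\in M$ satisfy $U_\emptyset=1$, $U_BU_C=U_{B\triangle C}$ and $\|U_B\|\le K$ for all $B,C$. Then there is an invertible $A\in M$ such that every $AU_BA^{-1}$ is self-adjoint.*

*Proof.* For each finite algebra $\mathcal F$ of Borel sets, put
$$h_{\mathcal F}=\frac1{|\mathcal F|}\sum_{C\in\mathcal F}U_C^*U_C.$$
Since $U_C^{-1}=U_C$, we have $K^{-2}\le h_{\mathcal F}\le K^2$. Also $U_B^*h_{\mathcal F}U_B=h_{\mathcal F}$ for $B\in\mathcal F$. Order the algebras by inclusion, and let $h\in M$ be a weak-operator cluster point of this net. Then $h\ge K^{-2}$ and $U_B^*hU_B=h$ for all $B$. With $A=h^{1/2}$, each $AU_BA^{-1}$ is an isometry with square $1$, and hence is self-adjoint. ∎

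**(a) ⇒ (c).** For $x\in H_B$ and $y\in H_{B^c}$ we have $2|\langle x,y\rangle|\le c_B(\|x\|^2+\|y\|^2)$, and so
$$\|y-x\|^2\le\frac{1+c_B}{1-c_B}\,\|y+x\|^2.\tag{5}$$
By (2), $H_B+H_{B^c}$ is dense. Thus there is a unique bounded operator $U_B$ equal to $-1$ on $H_B$ and to $1$ on $H_{B^c}$. Both subspaces are invariant under the commutant $M'$, so $U_B\in M$.

We have $U_BU_C=U_{B\triangle C}$. Indeed, both sides act by the same sign on $H_D$ for each of the four cells $D$ of the partition generated by $B$ and $C$, and these spaces span a dense subspace by (2).

By (a) and (5), the $U_B$ are uniformly bounded. Take $A$ from Lemma 3, and put $T'=ATA^{-1}$ and $F=P_{T'}$. By (3), the ranges of $F(B)$ and $F(B^c)$ lie in different eigenspaces of the self-adjoint operator $AU_BA^{-1}$. By monotonicity, $F$ therefore takes disjoint sets to orthogonal projections. For disjoint sets $B_n$ we get
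$$\sum_nF(B_n)\le F\Big(\bigcup_nB_n\Big),$$
and equality holds because $\tau\circ F=\mu_{T'}$ is a measure.

So $F$ is a compactly supported projection-valued measure. It commutes with $T'$, because both $F(B)$ and $1-F(B)=F(B^c)$ are $T'$-invariant. The normal operator $N=\int z\,dF\in M$ thus commutes with $T'$ and satisfies $P_N=F=P_{T'}$. By Lemma 2, $T'-N$ is s.o.t.-quasinilpotent.

**(c) ⇒ (a).** By (3) and Lemma 2, $AH_B=1_B(N)H$. Hence $AH_B\perp AH_{B^c}$. For a unit vector $x\in H_B$ and any $y\in H_{B^c}$,
$$\|A\|\,\|x-y\|\ge\|Ax-Ay\|\ge\|Ax\|\ge\|A^{-1}\|^{-1}.$$
Taking $y=P_T(B^c)x$ gives $c_B^2\le1-(\|A\|\,\|A^{-1}\|)^{-2}$ for every $B$.

**(b) ⇔ (c).** Similarity in $M$ preserves commutation and Brown measure. So it suffices to show that $S\in M$ is of scalar type exactly when it is similar in $M$ to a normal operator.

If $S=A^{-1}NA$ with $N$ normal, take $E(B)=A^{-1}1_B(N)A$. Conversely, if $S=\int z\,dE$ is of scalar type, apply Lemma 3 to $U_B=1-2E(B)$. Then $AE(\cdot)A^{-1}$ is a projection-valued measure, so $ASA^{-1}$ is normal. ∎

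The same argument with $A=1$ shows that $P_T$ is a projection-valued measure exactly when $T$ is the sum of a normal and a commuting s.o.t.-quasinilpotent element of $M$. This is [DK1, Corollary 4.8].

## 4. Complements

Write $D_r=\{z:|z|\le r\}$ for $r>0$. In this section we also use two descriptions of $P_X(D_r)$ from [HS, Sections 7 and 8].

- **(D1)** Its range contains every vector $\xi$ with $\limsup_n\|X^n\xi\|^{1/n}\le r$.
- **(D2)** The strong limit $Y=\lim_n(X^{*n}X^n)^{1/2n}$ exists, and $P_X(D_r)=1_{[0,r]}(Y)$.

### 4.1. Spectrality

An operator $T$ is *decomposable* if, for every open cover $\mathbb C=V_1\cup V_2$, there are closed $T$-invariant subspaces $H_1,H_2$ with $H=H_1+H_2$ and $\sigma(T|_{H_i})\subseteq V_i$.

**Corollary 4** ([DK1, Corollary 4.9]). *An operator $T\in M$ is spectral if and only if it is decomposable and has the UNZA property.*

*Proof.* Let $T$ be spectral, with measure $E$. Dunford's canonical decomposition [Du] says that $T-\int z\,dE$ is quasinilpotent. So (b) holds, and $T$ has the UNZA property. Given an open cover $V_1,V_2$, choose $B$ with $\overline B\subseteq V_1$ and $\overline{B^c}\subseteq V_2$. The spaces $E(B)H$ and $E(B^c)H$ show that $T$ is decomposable.

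For the converse, spectrality and decomposability are invariant under similarity. By the proof of Theorem 1, we may therefore assume that $P_T$ is a projection-valued measure commuting with $T$. Let $p=P_T(B)\ne0$ and $\lambda\notin\overline B$. We must show that $T-\lambda$ is invertible on $pH$.

Choose $0<r<\operatorname{dist}(\lambda,B)$. Apply decomposability to $V_1=\mathbb C\setminus\{\lambda\}$ and $V_2=\{z:|z-\lambda|<r\}$. Then $(T-\lambda)H_1=H_1$. The spectral radius formula and (D1), applied to $T-\lambda$, give $H_2\subseteq P_T(\lambda+D_r)H$. Thus $pH_2=0$, and
$$pH=pH_1=p(T-\lambda)H_1\subseteq(T-\lambda)pH.$$
So $(T-\lambda)p$ is surjective on $pH$, and hence right invertible in $pMp$. Since $pMp$ is finite, it is invertible. ∎

### 4.2. Uniformity is automatic

**Theorem 5.** *The NZA property implies the UNZA property.*

The proof adapts Saks's category argument on the measure algebra. Compare Bade's boundedness theorem for $\sigma$-complete Boolean algebras of idempotents [Ba].

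*Proof.* The construction of the $U_B$ in Section 3, and the identity $U_BU_C=U_{B\triangle C}$, used only NZA. It suffices to show that $\sup_B\|U_B\|<\infty$. The rest of that proof then gives (c), and hence (a).

Write $P=P_T$ and $\mu=\mu_T$. The Borel sets modulo $\mu$-null sets form a complete metric space under $d(B,C)=\mu(B\triangle C)$. Since $P(B)$ and $P(C)$ both dominate $P(B\cap C)$,
$$\|P(B)-P(C)\|_2^2\le\mu(B)+\mu(C)-2\mu(B\cap C)=d(B,C),$$
where $\|X\|_2^2=\tau(X^*X)$. Thus $B\mapsto P(B)P(B^c)$ is well defined and $\|\cdot\|_2$-continuous on this space. Closed operator-norm balls are $\|\cdot\|_2$-closed, so the sets $\{B:c_B\le1-1/n\}$ are closed. By NZA, they cover the space.

By Baire's theorem and (5), there are $B_0$, $\delta>0$ and $K\ge1$ such that $\|U_B\|\le K$ whenever $d(B,B_0)<\delta$. Hence
$$\|U_C\|=\|U_{B_0}U_{B_0\triangle C}\|\le K^2\qquad\text{whenever }\mu(C)<\delta.$$

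Partition $\mathbb C$ into finitely many sets $C_1,\dots,C_m$, each a singleton or of measure less than $\delta$. To do so, first remove the finitely many points of mass at least $\delta$. For the remaining measure, every point has a neighbourhood of mass less than $\delta$, and the support is compact. Now, for every $B$,
$$\|U_B\|\le\prod_{i=1}^m\|U_{B\cap C_i}\|\le\prod_{i=1}^m\max\big(K^2,\|U_{C_i}\|\big).\qquad∎$$

### 4.3. Circular and R-diagonal operators

An operator is *R-diagonal* if it has the $*$-distribution of $uh$, where $h\ge0$ and $u$ is a Haar unitary $*$-free from $h$.

**Theorem 6.** *Let $Z\in M$ be R-diagonal and $r>0$. Then $p=P_Z(D_r)$ and $q=P_Z(D_r^c)$ are free. If $0<\mu_Z(D_r)<1$, the angle between them is zero, so $Z$ fails NZA and is not spectral.*

The freeness is analogous to a familiar fact about products of independent random matrices: the stable Oseledets space depends only on the future, and the unstable one only on the past.

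*Proof.* Let $e=P_{Z^*}(D_r)$. Then $1-e$ is $Z$-invariant, and
$$\mu_{Z^*}^{1-e}(D_r)=\mu_{Z^*}(D_r)-\tau(e)=0.$$
Taking adjoints reflects Brown measures in the real axis. So $1-e\le q$, and the traces agree. Thus $q=1-P_{Z^*}(D_r)$.

By (D2), the joint distribution of $p$ and $q$ now depends only on the $*$-distribution of $Z$. So we may take $Z=uh$. The elements $h_k=u^{-k}hu^k$, $k\in\mathbb Z$, are free: an alternating product of centred elements of the algebras $W^*(h_k)$ is an alternating product of centred elements of $W^*(h)$ and non-zero powers of $u$. Moreover,
$$Z^n=u^nh_{n-1}\cdots h_1h_0=h_{-1}h_{-2}\cdots h_{-n}u^n.$$
Hence $Z^{*n}Z^n\in W^*(h_k:k\ge0)$ and $Z^nZ^{*n}\in W^*(h_k:k<0)$. By (D2), $p$ lies in the first algebra and $q$ in the second. So they are free.

It remains to check the known fact that free projections of traces $t$ and $1-t$, with $0<t<1$, satisfy $\|pq\|=1$. Put
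$$a=\frac{p-t}{\sqrt{t(1-t)}},\qquad b=\frac{q-(1-t)}{\sqrt{t(1-t)}}.$$
By freeness, the words $w_0=1$, $w_1=a$, $w_2=ba$, $w_3=aba,\dots$ are orthonormal in $L^2(M,\tau)$. We have
$$\frac{pw_{2k}}{\sqrt t}=\sqrt t\,w_{2k}+\sqrt{1-t}\,w_{2k+1},\qquad
\frac{qw_{2k+1}}{\sqrt{1-t}}=\sqrt{1-t}\,w_{2k+1}+\sqrt t\,w_{2k+2}.$$
Summing each identity over $0\le k<n$ gives vectors in the ranges of $p$ and $q$. Both have norm $\sqrt n$, while their difference $\sqrt t\,(w_0-w_{2n})$ has norm $\sqrt{2t}$. Letting $n\to\infty$ gives $\|pq\|=1$. By Corollary 4, $Z$ is not spectral. ∎

A circular free Poisson operator of parameter $c\ge1$ is R-diagonal, and its Brown measure is uniform on the annulus $\sqrt{c-1}\le|z|\le\sqrt c$ [DH]. The case $c=1$ is Voiculescu's circular operator. Theorem 6 applies to every $r$ strictly between the two radii, which proves [DK1, Theorem 5.2].

More generally, if an R-diagonal operator is not a scalar multiple of a Haar unitary, the support of its Brown measure is a disc or annulus centred at $0$ with non-empty interior [HL, Theorem 4.4]. Theorem 6 then applies for some $r$. Thus *an R-diagonal operator is spectral if and only if it is a scalar multiple of a Haar unitary.*
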